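\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\runin}[1]{\medskip\noindent\textsl{\textbf{#1}}}

\title{Twistedness: Four Vertices, Separable Permutations,\\ and Optimal Recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple drawing of $K_n$ is \emph{generalized twisted} if, up to a homeomorphism of the plane, its edges wind monotonically around a point $O$ and all cross one ray from $O$. Aichholzer, Garc\'ia, Tejel, Vogtenhuber, and Weinberger showed that for $n\ge 7$ the subsystems on five vertices decide whether a rotation system belongs to such a drawing. They obtained recognition algorithms that take $O(n^5)$ time for abstract and $O(n^2)$ time for realizable rotation systems, and asked whether the first bound can be lowered.

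We prove that for $n\ge7$ a drawing in the plane is generalized twisted as soon as its subdrawings on \emph{four} vertices are. We also determine all generalized twisted rotation systems: they arise from the separable permutations by one explicit rule. This gives the exact number of such systems on $n$ labeled vertices. It also gives recognition in $O(n^2)$ time for abstract rotation systems and, with constant-time access to the rotations, in $O(n)$ time for realizable ones. Both running times are optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{simple drawing} of a graph, two edges have at most one common point, which is a shared endpoint or a proper crossing. As usual, edges are Jordan arcs that avoid all other vertices, and no three edges cross at one point. All drawings in this paper are simple drawings of complete graphs. A drawing in the plane is \emph{generalized twisted} if a homeomorphism of the plane puts it in the following position: for some point $O$, no ray from $O$ meets an edge twice, and one ray from $O$ crosses every edge. These drawings were introduced in~\cite{ways} as a tool for finding disjoint edges and plane paths in arbitrary drawings. Each of them has exactly $2n-4$ empty triangles~\cite{empty}.

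An \emph{abstract rotation system} of $K_n$ assigns to each vertex a cyclic order of the other vertices, called its \emph{rotation}. The system is \emph{realizable} if these are the orders in which the edges leave the vertices in some drawing, and \emph{generalized twisted} if that drawing can be chosen generalized twisted. The basic example is the \emph{twisted} system $T_n$ (see~\cite{pst}), whose rotation at $v$ is $(1,\dots,v-1,n,\dots,v+1)$. Our starting point is the main theorem of Aichholzer, Garc\'ia, Tejel, Vogtenhuber, and Weinberger~\cite{source}. Its proof uses a computer for $7\le n\le 11$.

\begin{theoremA}[\cite{source}]
For $n\ge7$, an abstract rotation system of $K_n$ is generalized twisted exactly when all its subsystems on five vertices are.
\end{theoremA}

Our first result lowers five to four when the drawing is given. Its conclusion concerns the drawing itself, and not only its rotation system.

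\begin{theorem}\label{thm:four}
Let $D$ be a simple drawing of $K_n$ in the plane with $n\ge7$. Then $D$ is generalized twisted if and only if all its subdrawings on four vertices are, that is, if and only if each of them has a crossing on the boundary of its unbounded cell. For $n=5$ and $n=6$ the same holds, with one exceptional rotation system each.
\end{theorem}

The number four is best possible, since every drawing of $K_3$ is generalized twisted. The theorem makes use of the unbounded cell. For rotation systems alone, five vertices remain necessary, as points in convex position show. A drawing of $K_n$ is pseudolinear exactly when \emph{no} subdrawing on four vertices has a crossing on its unbounded cell~\cite{levi}, so Theorem~\ref{thm:four} identifies the opposite extreme.

Theorem~A tests membership in the class but does not describe its members. Our second result lists them all. Let $\pi=\pi_1\dots\pi_n$ be a permutation. For a vertex $v\in\{1,\dots,n\}$, consider the sequence $v+1,\dots,n,1,\dots,v-1$. Write down its members $w$ with $\pi_w<\pi_v$ in this order, followed by those with $\pi_w>\pi_v$ in the reverse order. Taking the result as the rotation at $v$ defines a rotation system $R_\pi$. The identity gives $T_n$. A permutation is \emph{separable} if it avoids the patterns $2413$ and $3142$.

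\begin{theorem}\label{thm:class}
An abstract rotation system $R$ of $K_n$ with $n\ge5$ is generalized twisted if and only if its vertices can be labeled so that $R=R_\pi$ for a separable permutation $\pi$.
\end{theorem}

Hence the conclusion of Theorem~A can be strengthened: for $n\ge7$, a system whose five-vertex subsystems are all twisted is one of the systems $R_\pi$. This deduction is our only use of Theorem~A, which we do not reprove.

The classification is precise enough for counting. Previously, the systems had been generated by computer for $n\le15$~\cite{source}, and their number had been noted to be exponential~\cite{empty}. Two systems are \emph{isomorphic} if they agree up to relabeling and reversing all rotations.

\begin{theorem}\label{thm:count}
For $n\ge5$, the number of generalized twisted rotation systems on the vertex set $\{1,\dots,n\}$ is $\frac{n!}{2}(f_{n-1}-2f_{n-2})$, where
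\[
\sum_{m\ge1}f_mx^m=\frac{1-x+x^2-\sqrt{1-6x+7x^2-2x^3+x^4}}{2}=x+x^2+2x^3+6x^4+20x^5+70x^6+\cdots.
\]
They form $\Theta(\gamma^nn^{-3/2})$ isomorphism classes, where $\gamma=2/\bigl(1-\sqrt{8\sqrt2-11}\,\bigr)=4.546\ldots$
\end{theorem}

Finally, we consider recognition. The algorithms of~\cite{source} take $O(n^5)$ time for abstract and $O(n^2)$ time for realizable systems, and it is asked there whether abstract systems can be handled faster. We settle both cases. Each rotation is stored in an array together with its inverse, so that, as in~\cite{source}, a crossing test takes constant time.

\begin{theorem}\label{thm:algo}
Whether an abstract rotation system of $K_n$ is generalized twisted can be decided in $O(n^2)$ time. If the system is known to be realizable, $O(n)$ time suffices. No deterministic algorithm is asymptotically faster in either case.
\end{theorem}

The first bound also holds if the inverse arrays are not supplied, since they can be built in $O(n^2)$ time.

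\runin{Outline.} Section~\ref{sec:pre} introduces admissible cyclic orders, our main tool. We prove Theorem~\ref{thm:class} in Section~\ref{sec:class} and use the same ingredients for Theorem~\ref{thm:four} in Section~\ref{sec:four}. Sections~\ref{sec:count} and~\ref{sec:algo} contain the proofs of Theorems~\ref{thm:count} and~\ref{thm:algo}. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:pre}

We view the plane as the sphere without a point $\infty$. The \emph{cells} of a drawing are the components of its complement, and a \emph{triangle} is the closed curve formed by the edges on three vertices.

\runin{Cyclic orders.} We treat a cyclic order $C$ as the alternating function with $C(a,b,c)=1$ if $a,b,c$ appear in this order, and $C(a,b,c)=-1$ otherwise. Thus $-C$ is the reverse order. An alternating function with values $\pm1$ is a cyclic order as soon as its restriction to every four elements is one. Consecutive elements of $C$ are \emph{neighbors}, and a pair of non-neighbors is a \emph{diagonal}. We write $\rho_v$ for the counterclockwise rotation at $v$. The \emph{mirror image} of a system has the rotations $-\rho_v$.

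\runin{Small drawings.} On the sphere, $K_4$ has two drawings: the crossing-free one, and a square with its two diagonals. In the second, all four rotations are restrictions of one cyclic order $\kappa$, the order along the square. Inspecting both drawings gives
\begin{equation}\label{eq:K4}
\rho_v(w,a,b)=\rho_w(v,a,b)\iff \{v,w,a,b\}\text{ induces a crossing that does not involve }vw .
\end{equation}
In particular, the rotation system determines the crossings.

Exactly two drawings of $K_5$ on the sphere have a crossing on every four vertices~\cite{hm}. One is the \emph{convex} drawing, a pentagon with its diagonals. The other is the \emph{twisted} drawing, with rotation system $T_5$ and crossings
\[
15\times23,\quad 15\times24,\quad 15\times34,\quad 14\times23,\quad 25\times34 .
\]
We call a set of five vertices convex or twisted if its subsystem is isomorphic to the respective system. The twisted system is the only generalized twisted system of $K_5$~\cite{ways}. An edge is \emph{maximum crossing} if it crosses all edges with which it shares no vertex. In $T_5$ the only such edge is $15$. We call the vertex $3$ the \emph{center} of $T_5$.

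\runin{Admissible orders.} A cyclic order $C$ of the vertices is \emph{admissible} for a realizable system if every four vertices induce a crossing and the ends of two crossing edges never alternate in $C$. Admissibility passes to subsets.

Such orders come from points. For a point $P$ outside the drawing, put $\chi_P(a,b,c)=1$ if $P$ lies to the left of the triangle traversed in the order $a,b,c$, and $\chi_P(a,b,c)=-1$ otherwise; compare the triangle orientations in~\cite{bfsss}. Two points $P,P'$ are \emph{antipodal} if $\chi_{P'}=-\chi_P$. We call $P$ \emph{inner} if every subdrawing on four vertices has a crossing and $P$ lies in one of its four cells at that crossing.

\begin{lemma}\label{lem:inner}
A point that has an antipodal point is inner. If $P$ is inner, then $\chi_P$ is an admissible cyclic order. In a generalized twisted drawing, $\infty$ is inner.
\end{lemma}

\begin{proof}
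It suffices to consider four vertices. In the crossing-free drawing, two cells are separated by only two of the four triangles, so no points are antipodal. In the other drawing let $\kappa=(a,b,c,d)$. The cell bounded by the square has $\chi_P=-\kappa$. Passing through $ab$ into a cell at the crossing changes exactly the values on $abc$ and $abd$. This gives the reverse of $(b,a,c,d)$, a cyclic order in which $ac$ and $bd$ do not alternate. The other three cells are symmetric. No cell has $\chi_P=\kappa$, so a point with an antipodal point is inner.

In a generalized twisted drawing, the special ray crosses each triangle three times. Hence $O$ and $\infty$ are antipodal.
\end{proof}

The last statement also appears in~\cite{empty}. We further need an example from~\cite[Section~5]{ways}: there is a drawing of $K_6$ with two antipodal points whose rotation system is not generalized twisted. We call this system $E_6$. By Lemma~\ref{lem:inner}, it has an admissible order.

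\runin{Separable permutations.} A permutation of length at least two is separable if and only if it splits into a nonempty prefix and a nonempty suffix, both separable as patterns, such that all entries of one are smaller than all entries of the other~\cite{bbl}.

\section{Characterization via separable permutations}\label{sec:class}

We construct drawings on the cylinder $(\mathbb R/n\mathbb Z)\times\mathbb R$. We identify it with the sphere without two \emph{poles}, so that vertical lines become meridians. A drawing with vertex $i$ on the line $x=i$ is \emph{standard} if it has the following properties.
\begin{enumerate}
\item[(S1)] Each edge $ij$ with $i<j$ is the graph of a piecewise linear function on $[j,i+n]$.
\item[(S2)] Each pole is joined to some vertex by a vertical ray that otherwise misses the drawing.
\end{enumerate}
All edges of a standard drawing cross the line $x=1/2$. So the drawing is generalized twisted if we take one pole as $O$ and the other as $\infty$. Theorem~\ref{thm:class} follows from two propositions.

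\begin{proposition}\label{prop:order}
Let $R$ be a realizable rotation system of $K_n$ with $n\ge5$, and let $C$ be an admissible order. Unless $R$ is the convex system of $K_5$ or isomorphic to $E_6$, the vertices can be labeled $1,\dots,n$ along $C$ so that $R=R_\pi$ for a separable permutation $\pi$.
\end{proposition}

\begin{proposition}\label{prop:draw}
If $\pi$ is separable, then $R_\pi$ is the rotation system of a standard drawing.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Proposition~\ref{prop:draw}, $R_\pi$ is generalized twisted for every separable $\pi$. Conversely, a generalized twisted system has an admissible order by Lemma~\ref{lem:inner}. It is neither of the two exceptions, so Proposition~\ref{prop:order} applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:order}}

Let $t$ be an orientation of the diagonals of a cyclic order $C$. We write $v\to w$ and $t(v,w)=1=-t(w,v)$ if the diagonal $vw$ is directed from $v$ to $w$. The pair $(C,t)$ \emph{describes} a rotation system if
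\begin{equation}\label{eq:desc}
\rho_v(a,w,b)=t(v,w)\qquad\text{whenever $v,a,w,b$ appear in this order in $C$.}
\end{equation}
Each pair $(C,t)$ describes exactly one system. To obtain $\rho_v$, list the other vertices along $C$, starting after $v$. Write those with $v\to w$ in this order, followed by those with $w\to v$ in reverse order; the two neighbors of $v$ may be put in either group. Indeed, the vertices listed before $w$ form an interval of this rotation, which lies directly before $w$ if $v\to w$ and directly after $w$ if $w\to v$. Thus $R_\pi$ is described by $C=(1,\dots,n)$ with all diagonals directed towards the smaller value of $\pi$.

If $(C,t)$ describes $R$, then so does $(-C,-t)$, while $(C,-t)$ describes the mirror image. If $R$ is realizable, then $C$ is admissible by~\eqref{eq:K4} and the antisymmetry of $t$. A vertex $v$ is a source of $t$ exactly when $\rho_v$ is the restriction of $C$, and a sink exactly when $\rho_v$ is the restriction of $-C$.

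We call $t$ \emph{balanced} if any five vertices $x_0,\dots,x_4$, in the order $C$, satisfy
\begin{equation}\label{eq:bal}
\sum_{i\in\mathbb Z/5\mathbb Z}t(x_i,x_{i+2})=\pm1 .
\end{equation}
This property is preserved when $C$ or $t$ is reversed.

\begin{lemma}\label{lem:five}
Let $C$ be an admissible order for a system on five vertices.
\begin{enumerate}
\item[(a)] If the system is $T_5$ or its mirror image, then $\pm C$ is $(1,2,3,4,5)$ or $(5,2,3,4,1)$. The system is described by $(C,t)$ for a balanced $t$, in which the center is neither a source nor a sink.
\item[(b)] If the system is convex, then any two disjoint edges between neighbors of $C$ cross. Moreover, writing $C=(v,b,b',w,a)$ from any starting point, $\rho_v(b,w,a)\ne\rho_v(b',w,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $15$ crosses all edges on $\{2,3,4\}$, the vertices $1$ and $5$ are neighbors. The crossings $14\times23$ and $25\times34$ then force $3$ to lie between $2$ and $4$. For either of the two orders, direct each diagonal towards its smaller end. The rule above gives the rotations
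\[
(5,4,3,2),\quad(1,5,4,3),\quad(1,2,5,4),\quad(1,2,3,5),\quad(1,2,3,4)
\]
of $T_5$. In both cases the sum in~\eqref{eq:bal} is $-1$, and $5\to3\to1$.

(b) Label the pentagon $0,\dots,4$. Since $02$ crosses $13$ and $14$, the vertices $0$ and $2$ are neighbors in $C$. By symmetry $\pm C=(0,2,4,1,3)$, which proves the first claim. By symmetry again, the second claim follows from $\rho_0(2,1,3)\neq\rho_0(4,1,3)$.
\end{proof}

\begin{lemma}\label{lem:noconvex}
If a realizable system on $n\ge6$ vertices has an admissible order, then every five vertices are twisted.
\end{lemma}

\begin{proof}
Label any six vertices $0,\dots,5$ along the order, with indices modulo $6$. Let $S_i$ consist of all of them except $i$. Each $S_i$ is convex or twisted. The sets $S_i$ and $S_{i+2}$ cannot both be convex. Otherwise, by Lemma~\ref{lem:five}(b), $\{i+3,i+4\}$ would cross $\{i+5,i+1\}$ and $\{i+1,i+3\}$ would cross $\{i+4,i+5\}$, giving two crossings on four vertices.

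Suppose that $S_0$ is convex. Then $\rho_5(1,3,4)\ne\rho_5(2,3,4)$ by Lemma~\ref{lem:five}(b). The set $S_2$ is twisted, so Lemma~\ref{lem:five}(a) and~\eqref{eq:desc} give $\rho_5(1,3,4)=\rho_5(0,3,4)$. Therefore $\rho_5(0,3,4)\ne\rho_5(2,3,4)$. This violates~\eqref{eq:desc} in $S_1$, so $S_1$ is convex. Symmetrically, $S_5$ is convex, which contradicts the first paragraph.
\end{proof}

\begin{lemma}\label{lem:desc}
Let $n\ge5$. If $C$ is admissible for $R$ and every five vertices are twisted, then $R$ is described by $(C,t)$ for a balanced $t$.
\end{lemma}

\begin{proof}
Let $v,a,w,b$ appear in this order. Replace $a$ or $b$ by another vertex on the same arc between $v$ and $w$. Only five vertices are involved, so $\rho_v(a,w,b)$ does not change, by Lemma~\ref{lem:five}(a). Thus this value depends only on $(v,w)$, and we call it $t(v,w)$. Admissibility and~\eqref{eq:K4} give $t(v,w)=-t(w,v)$. By Lemma~\ref{lem:five}(a), $t$ is balanced.
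\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $n\ge5$. If a balanced orientation has a directed cycle, then $n=6$, and the system it describes is unique up to isomorphism.
\end{lemma}

\begin{proof}
Take a shortest directed cycle. Any two of its vertices that are not consecutive on it are neighbors in $C$, since a diagonal between them would give a shorter cycle. Each vertex has only two neighbors, so the length is at most five. If it is five, then $n=5$ and the cycle consists of all diagonals, contrary to~\eqref{eq:bal}.

Suppose that the cycle is $p\to q\to r\to s\to p$. After reversing $C$ or $t$ and renaming if necessary, its vertices appear in the order $p,r,q,s$. As $rq$ is a diagonal, some vertex $x$ lies between $r$ and $q$. The sum~\eqref{eq:bal} for $(p,r,x,q,s)$ is $t(p,x)+t(x,s)-3$. Hence $p\to x\to s\to p$ is a shorter cycle.

So the cycle is $a\to c\to e\to a$, and after reversing $t$ if necessary, $a,c,e$ appear in this order. Choose any $b,d,f$ such that $a,b,c,d,e,f$ appear in this order. Applying~\eqref{eq:bal} after omitting $f$, $b$, and $d$, respectively, gives
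\begin{align*}
t(b,d)+t(d,a)+t(e,b)&\le-1,\\
t(d,f)+t(f,c)+t(a,d)&\le-1,\\
t(f,b)+t(b,e)+t(c,f)&\le-1 .
\end{align*}
The sum of these inequalities is $t(b,d)+t(d,f)+t(f,b)\le-3$. So equality holds throughout, and
\begin{equation}\label{eq:hex}
t(b,d)=t(d,f)=t(f,b)=-1,\qquad t(a,d)=t(c,f)=t(e,b).
\end{equation}
If $n\ge7$, we may assume that two vertices $b,b'$ lie between $a$ and $c$, in this order. Both satisfy~\eqref{eq:hex}. The sum~\eqref{eq:bal} for $(b,b',d,e,f)$ is then
\[
t(b,d)+t(d,f)+t(f,b')+t(b',e)+t(e,b)=-3,
\]
a contradiction. Hence $n=6$, and~\eqref{eq:hex} leaves two orientations. They are exchanged by the reflection that swaps $a$ with $f$, $b$ with $e$, and $c$ with $d$.
\end{proof}

We call an orientation \emph{good} if it is balanced and acyclic. A \emph{height function} for it is a bijection $h$ from the vertices to $\{1,\dots,n\}$ with $h(v)>h(w)$ whenever $v\to w$.

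\begin{lemma}\label{lem:sep}
Let $h$ be any height function of a good orientation $t$. Label the vertices $1,\dots,n$ along $C$, starting with the highest one, and put $\pi_i=h(i)$. Then $\pi$ is separable, and $(C,t)$ describes $R_\pi$.
\end{lemma}

\begin{proof}
The second claim holds by definition. Since $\pi_1=n$, an occurrence of $2413$ or $3142$ uses positions $1<a<b<c<d$. In the sum~\eqref{eq:bal} for $(1,a,b,c,d)$, the two terms containing $1$ cancel. The rest is $t(a,c)+t(b,d)+t(d,a)$, which is $3$ for $2413$ and $-3$ for $3142$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
If $R$ is not the convex system of $K_5$, then Lemmas~\ref{lem:noconvex} and~\ref{lem:desc} show that it is described by $(C,t)$ with $t$ balanced. If $t$ is acyclic, Lemma~\ref{lem:sep} applies. Otherwise $R$ belongs to the single isomorphism class of Lemma~\ref{lem:acyclic}. This is the class of $E_6$. Indeed, $E_6$ has an admissible order, and by Proposition~\ref{prop:draw}, whose proof is independent of this one, it is not $R_\pi$ for any separable $\pi$.
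\end{proof}

The proof shows a little more, which we use in Sections~\ref{sec:count} and~\ref{sec:algo}. For $n\ge5$, the pairs $(R,C)$ with $R$ generalized twisted and $C$ admissible correspond bijectively, via~\eqref{eq:desc}, to the pairs $(C,t)$ with $t$ good.

\subsection{Proof of Proposition~\ref{prop:draw}}

Splitting $\pi$ recursively gives a binary tree of \emph{blocks}. Each block is an interval of positions whose values form an interval. Its \emph{range} is the real interval spanned by these values. For a block $N$ with two children, let $\theta_N$ be the half-integer between their ranges. Put $s_N=1$ if the left child is the lower one, and $s_N=-1$ otherwise.

For $i<j$, let $N=N(ij)$ be the smallest block containing $i$ and $j$, and put
\[
y_{ij}=\theta_N+s_N\,\frac{ni+j}{4n^2}.
\]
These numbers are distinct, and $y_{ij}$ lies strictly between the ranges of the children of $N$. Place vertex $i$ at $(i,\pi_i)$, and draw the edge $ij$ as the polygonal path through
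\[
(j,\pi_j),\qquad (j+\tfrac14,\,y_{ij}),\qquad (i+n-\tfrac14,\,y_{ij}),\qquad (i+n,\pi_i).
\]
It consists of two \emph{legs} and a horizontal segment, and it stays within the range of $N$. Property (S1) is clear, and (S2) holds for the highest and the lowest vertex.

\runin{The drawing is simple.} Apart from common endpoints, two edges can meet only where a leg of one crosses the horizontal segment of the other. The horizontal segment of $ij$ can meet only legs at vertices $k<i$ or $k>j$. Consider two edges $e$ and $e'$.

If their blocks are disjoint, then so are the ranges, and the edges do not meet.

Suppose that $N(e')$ is contained in a child $M$ of $N(e)$. Then $e'$ stays in the range of $M$. The only part of $e$ that enters this range is the leg at its end in $M$. So there is at most one crossing, and there is none if this end also belongs to $e'$.

Finally, suppose that $e=ij$ and $e'=kl$ have the same block $N$. By symmetry let $s_N=1$, and let $(i,j)$ precede $(k,l)$ lexicographically, so that $y_{ij}<y_{kl}$. The leg of $e$ at $i$ stays below $y_{kl}$, and the leg of $e'$ at $l$ stays above $y_{ij}$. The horizontal segment of $e$ misses the legs at $k$, because $i\le k<j$. The only remaining possibility is that the leg of $e$ at $j$ crosses the horizontal segment of $e'$. This requires $j>l$ and hence $i<k$, so the four ends are distinct.

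\runin{Its rotation system is $R_\pi$.} The edge $vw$ leaves $v$ to the left if $w>v$ and to the right if $w<v$. It leaves downwards exactly when $\pi_w<\pi_v$. Within each of the four quadrants at $v$, the leg gets steeper as $|w-v|$ grows. Indeed, either the block $N(vw)$ grows, or it stays the same and the second term in the definition of $y$ moves the horizontal segment away from $v$.

Turning counterclockwise from the left, we therefore first meet the lower vertices in the order $v+1,\dots,n,1,\dots,v-1$, and then the higher vertices in the reverse order. This is the rotation of $R_\pi$. \qed

\section{Characterization via subdrawings on four vertices}\label{sec:four}

To pass from rotation systems to drawings, we use two known theorems. A \emph{triangle flip} takes a cell bounded by three pieces of edges between three crossings, and moves one of the edges over the opposite crossing. Up to homeomorphism, the result does not depend on which edge is moved.
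\begin{itemize}
\item \emph{Gioan's theorem}~\cite{gioan,amrs}. Two drawings of $K_n$ on the sphere with the same rotation system are related by triangle flips and a homeomorphism.
\item \emph{Carath\'eodory's theorem for simple drawings}~\cite{bfk,bfsss}. Every point in a bounded cell of a drawing of $K_n$ lies inside some triangle. Equivalently, on the sphere, points with the same function $\chi$ lie in the same cell.
\end{itemize}
The next lemma adapts an observation made for $x$-monotone drawings in~\cite{monotone}.

\begin{lemma}\label{lem:flip}
Every triangle flip in a standard drawing can be carried out so that the result is standard.
\end{lemma}

\begin{proof}
By (S2), the cells of the poles have a vertex on their boundary. So the flipped cell contains no pole, and its closure lifts to the plane covering the cylinder. Its three sides are graphs of functions. One side, on an edge $e$, joins the leftmost corner to the rightmost one. The other two sides together form the graph of a piecewise linear function on the same interval. Redraw $e$ just beyond these two sides. This performs the flip and preserves (S1). The change stays in a small neighborhood of the cell, which misses the two rays in (S2).
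\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemma~\ref{lem:inner}, a generalized twisted drawing of $K_4$ has a crossing on its unbounded cell. Up to homeomorphism there is only one drawing of $K_4$ with this property, so the two conditions in the theorem agree. They are necessary, because subdrawings of generalized twisted drawings are generalized twisted.

Conversely, suppose that they hold. Then $\infty$ is inner, and $C=\chi_\infty$ is admissible by Lemma~\ref{lem:inner}. Assume that the rotation system is neither the convex system of $K_5$ nor $E_6$. By Proposition~\ref{prop:order}, we may label the vertices so that $C=(1,\dots,n)$ and the system is $R_\pi$ with $\pi$ separable. By Proposition~\ref{prop:draw}, Gioan's theorem, and Lemma~\ref{lem:flip}, a homeomorphism of the sphere maps $D$ to a standard drawing $D'$, preserving labels. The image $P$ of $\infty$ satisfies $\chi_P=\pm C$.

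Let $i<j<k$. By (S1), the triangle of $D'$ traversed in the order $i,j,k$ has horizontal displacement
\[
-(n-j+i)-(n-k+j)+(n-k+i)=-n .
\]
So all these triangles wind once around the cylinder in the same direction, and the two poles have the functions $C$ and $-C$. By Carath\'eodory's theorem, $P$ lies in the cell of a pole. A homeomorphism supported in this cell moves $P$ to that pole. We obtain a homeomorphism of the plane that puts $D$ in generalized twisted position, with the other pole as $O$.

Both exceptions occur. Take as $\infty$ a point of the central cell of the convex drawing of $K_5$, or one of the antipodal points in the drawing of $E_6$. In each case the point is inner, but the rotation system is not generalized twisted.
\end{proof}

\section{Counting}\label{sec:count}

Let $(C,t)$ describe a realizable system, and let $a,b,c,d$ appear in this order. The crossing on these vertices is $ad\times bc$ or $ab\times cd$. Applying~\eqref{eq:K4} to the edge $ab$ gives
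\begin{equation}\label{eq:cross}
ad\text{ crosses }bc\iff t(a,c)=t(b,d).
\end{equation}
The following lemma is the counterpart, for admissible orders, of the results on pairs of antipodal cells in~\cite{source}.

\begin{lemma}\label{lem:unique}
Let $R$ be generalized twisted with $n\ge5$. Then $R$ has four admissible orders if it has a maximum crossing edge, and two otherwise. If $(C,t)$ describes $R$, then $pq$ is maximum crossing if and only if $p$ and $q$ are neighbors, one a source and the other a sink.
\end{lemma}

\begin{proof}
The ends of a maximum crossing edge are neighbors, by admissibility. Let $C=(p,w_1,\dots,w_{n-2},q)$. By~\eqref{eq:cross}, $pq$ is maximum crossing exactly when $t(p,w_j)=t(w_i,q)$ for all $i<j$. Taking $i=1$ or $j=n-2$ shows that this means that all these values are equal. This proves the second statement.

There is at most one maximum crossing edge, since any two edges lie in a twisted set. Swapping its ends in $C$ gives another admissible order. It remains to show that every admissible $C'\neq\pm C$ arises in this way, up to reversal.

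Since $C'\ne\pm C$, the same is true on some five vertices. By Lemma~\ref{lem:five}(a), after reversing $C'$ if necessary, there is a set $\{p,q,a,b,c\}$ in which $pq$ is maximum crossing and the two orders differ exactly on the triples containing $p$ and $q$. Call a five-element set with these properties \emph{marked}.

Let $x$ be a further vertex. On $\{p,q,a,b,x\}$, the orders differ on $pqa$ and $pqb$ and agree on $pab$ and $qab$. Lemma~\ref{lem:five}(a) leaves two possibilities. Either this set is marked, or its maximum crossing edge is $ab$ and the orders agree exactly on the triples containing $a$ and $b$. The orders agree on $pax$ and $pbx$ in the first case, and differ on both in the second. Hence the same case occurs for all three pairs $ab$, $ac$, $bc$. In the second case the triangles $abc$ and $pqx$ would cross nine times, which is impossible for two closed curves.

So exchanging a vertex other than $p$ and $q$ preserves being marked. Hence all five-element sets containing $p$ and $q$ are marked. Thus $pq$ is maximum crossing in $R$, and $C'$ is $C$ with $p$ and $q$ swapped.
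\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Call two separable permutations of length $m$ \emph{equivalent} if they order the entries at positions $i$ and $j$ in the same way whenever $|i-j|\ge2$. Let $f_m$ be the number of classes, and put $F=\sum_{m\ge1}f_mx^m$.

Call $k\in\{1,\dots,m-1\}$ an \emph{ascending cut} of a class if $\pi_i<\pi_j$ whenever $i\le k<j$ and $j-i\ge2$. Define descending cuts likewise. The classes with $r$ prescribed ascending cuts correspond to arbitrary choices of classes on the $r+1$ resulting intervals. By inclusion--exclusion, the classes with at least one ascending cut have generating function $F^2-F^3+\dots=F^2/(1+F)$. The same holds for descending cuts. For $m\ge3$, every class has a cut, and the pair of positions $1,m$ determines its kind. The single class with $m=2$ has cuts of both kinds. Therefore
\[
F=x-x^2+\frac{2F^2}{1+F},
\]
and solving for $F$ gives the stated series.

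Fix $C=(1,\dots,n)$. By Lemma~\ref{lem:sep} and Proposition~\ref{prop:draw}, the good orientations with source $1$ are those given by the permutations $\pi=(n,\sigma)$ with $\sigma$ separable. Two such permutations give the same orientation exactly when their parts $\sigma$ are equivalent. So there are $f_{n-1}$ of these orientations. In the same way, the permutations $(n,n-1,\sigma)$ give $f_{n-2}$ good orientations with sources $1$ and $2$. The permutations $(n,1,\sigma)$ give $f_{n-2}$ good orientations with source $1$ and sink $2$.

Every good orientation has either one source or two sources that are neighbors. Hence there are $G=n(f_{n-1}-f_{n-2})$ good orientations in total. By Lemma~\ref{lem:unique}, exactly $M=2nf_{n-2}$ of them have a maximum crossing edge. There are $(n-1)!$ cyclic orders, so by the same lemma the number of systems is
\[
(n-1)!\Bigl(\frac{G-M}{2}+\frac M4\Bigr)=\frac{n!}{2}\,(f_{n-1}-2f_{n-2}).
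\]

The automorphisms of a system permute its at most four admissible orders. An automorphism that fixes $C$ and does not reverse the rotations is a cyclic shift that preserves the set of sources, so it is trivial. Thus there are at most eight automorphisms, and the number of isomorphism classes is $\Theta(f_{n-1}-2f_{n-2})$.

The radicand in $F$ equals $1-6y+y^2$ with $y=x-x^2$. Its unique zero of smallest modulus is the simple zero $1/\gamma$. By singularity analysis~\cite{fs}, $f_m$ is asymptotic to a positive constant times $\gamma^mm^{-3/2}$. Since $\gamma>2$, the theorem follows.
\end{proof}

The numbers $f_m$ are known from another context. They count the separable permutations of length $m-1$ that avoid the dashed patterns 2-14-3 and 3-41-2, which arise in the study of floorplans; see~\cite{floor} and~\cite{oeis}.

\section{Optimal algorithms}\label{sec:algo}

In this section we prove Theorem~\ref{thm:algo}. We assume $n\ge5$.

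Omitting sets from the test in Theorem~A cannot give a faster algorithm. To see this, direct all diagonals of $(1,\dots,n)$ towards their smaller ends, except for $1\to3$ and $3\to5$. The sum~\eqref{eq:bal} is $3$ on $\{1,\dots,5\}$ and $\pm1$ on every other five vertices. By Section~\ref{sec:class}, the described system has exactly one five-element set that is not twisted. Our algorithms instead find an admissible order and then verify it.

\runin{Step 1: finding candidates.}

\begin{lemma}\label{lem:cand}
Given an abstract rotation system $R$, in $O(n)$ time we can either conclude that it is not generalized twisted, or list at most $24$ triples $(C,v,w)$ with the following property. If $R$ is generalized twisted, then for one of the triples, $C$ is admissible with source $v$ and sink $w$.
\end{lemma}

\begin{proof}
Start with any four vertices and process the others one by one. Add the next vertex to the current four. If these five are not twisted, reject. Otherwise discard their center. Each round takes constant time.

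Suppose that $R$ is described by $(C,t)$ with $t$ good. Then $t$ has a source $v$ and a sink $w$. They remain a source and a sink in every subset containing them, so by Lemma~\ref{lem:five}(a) they are never discarded. Hence $(v,w)$ is one of the twelve ordered pairs of surviving vertices.

The order $C$ arises by inserting $v$ into $\rho_v$. Since $\rho_w$ is the restriction of $-C$, the successor of $v$ in $C$ is either $w$ or the predecessor of $v$ in $\rho_w$. So each pair gives at most two candidates for $C$.
\end{proof}

\runin{Step 2: verifying a candidate.} For abstract systems we will compare $R$ with a system $R_\pi$. For realizable systems we use the second characterization of~\cite[Theorem~2]{source}. It states that a realizable system is generalized twisted exactly when there are two vertices $v,w$ and a partition of the others into possibly empty sets $A,B$ with two properties:
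\begin{itemize}
\item an edge on $A\cup B$ crosses $vw$ if and only if its ends lie in the same set;
\item $B$ precedes $A$ in $\rho_v$ read from $w$, and in $\rho_w$ read from $v$.
\end{itemize}
The next lemma reduces the quadratically many crossing conditions to fewer than $n$. The transitivity behind it appears, for circularly monotone drawings, in~\cite{ways}.

\begin{lemma}\label{lem:linear}
A realizable system is generalized twisted if and only if there is a cyclic order $C=(v,a_1,\dots,a_k,w,b_1,\dots,b_l)$ of its vertices, with $k,l\ge0$, such that
\begin{enumerate}
\item[(i)] $\rho_v$ is the restriction of $C$, and $\rho_w$ is the restriction of $-C$;
\item[(ii)] all edges $a_ia_{i+1}$ and $b_jb_{j+1}$ cross $vw$.
\end{enumerate}
In a generalized twisted system, every admissible order with source $v$ and sink $w$ satisfies (i) and (ii).
\end{lemma}

\begin{proof}
The last statement follows from~\eqref{eq:desc} and~\eqref{eq:cross}, and it gives necessity.

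Conversely, assume (i) and (ii), and fix a realization. Put $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_l\}$. By (i) and~\eqref{eq:K4}, no edge between $A$ and $B$ crosses $vw$, and the edges from $v$ and $w$ to $A$ do not cross each other. By the characterization above and symmetry, it remains to show that all edges on $A$ cross $vw$. By (ii), it suffices to prove the following for $a,a',a''\in A$ in this order: if $aa'$ and $a'a''$ cross $vw$, then so does $aa''$.

Suppose not. The paths $vaw$, $va'w$, and $va''w$ divide the sphere into three faces, one for each pair of paths. By (i), the edge $vw$ lies in the face bounded by $vaw$ and $va''w$. Each of the edges $aa'$, $a'a''$, $aa''$ is adjacent to all four edges bounding the face of its pair. So it lies entirely inside or entirely outside this face. In all three cases it lies outside: the first two edges because they cross $vw$, and the third because it does not.

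Hence each of the three edges starts in one of the two other faces and ends in the other one. It therefore crosses the third path exactly once, either on the edge at $v$ or on the edge at $w$. Two of the three edges make the same choice. These two both run through one of the faces, and their ends alternate on its boundary. So they cross, although they are adjacent. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We run Lemma~\ref{lem:cand} and accept if one of the candidates passes the following test.

If $R$ is realizable, we check conditions (i) and (ii) of Lemma~\ref{lem:linear}. This takes $O(n)$ time and is correct by that lemma.

If $R$ is abstract, put $t(u,z)=\rho_u(u^+,z,u^-)$ for every diagonal $uz$, where $u^+$ and $u^-$ are the successor and the predecessor of $u$ in $C$. Check that $t$ is antisymmetric and acyclic, and compute a height function by topological sorting. Form $\pi$ as in Lemma~\ref{lem:sep}. Test by recursive splitting whether $\pi$ is separable, and compare $R$ with $R_\pi$. Each step takes $O(n^2)$ time. If all checks succeed, then $R$ is generalized twisted by Proposition~\ref{prop:draw}. If $R$ is generalized twisted and $C$ is admissible, then all checks succeed by Lemma~\ref{lem:sep}.

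For the lower bounds, consider a run on $T_n$, which must accept. Exchange two consecutive entries $a,b$ in the rotation of a vertex $v$. On any set $\{v,a,b,c\}$ this reverses exactly one of the four rotations, so they are no longer restrictions of one cyclic order. The new system is therefore not generalized twisted. There are $n\lfloor(n-1)/2\rfloor$ such exchanges that affect pairwise disjoint array entries, and the algorithm must read an entry affected by each of them. This gives the bound $\Omega(n^2)$.

For realizable inputs, take the drawing of $T_n$ constructed in Proposition~\ref{prop:draw}, with vertex $i$ at $(i,i)$. Let $1<i<n-1$. No edge enters the open square $(i,i+1)^2$. So we may redraw the edge between $i$ and $i+1$ as a diagonal of this square. The new drawing is simple, and only the rotations of $i$ and $i+1$ have changed. The set $\{1,i,i+1,n\}$ has lost its crossing, so the new system is not generalized twisted. The algorithm must therefore inspect the rotation of $i$ or of $i+1$ for every such $i$. This gives the bound $\Omega(n)$.
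\end{proof}

\section{Conclusion and open problems}\label{sec:conc}

Generalized twisted drawings are determined by a condition on four vertices, their rotation systems are the systems $R_\pi$ with $\pi$ separable, and these systems can be recognized in optimal time.

The classification also bears on the suggestion in~\cite{source} to look for large generalized twisted subdrawings in arbitrary drawings. A monotone subsequence of $\pi$ induces a twisted subsystem of $R_\pi$. By the Erd\H os--Szekeres theorem, every generalized twisted drawing of $K_n$ thus has a twisted subsystem on $\lceil\sqrt n\,\rceil$ vertices. Replacing twisted by generalized twisted subdrawings can therefore at most square the size that is guaranteed.

Two questions remain. Theorem~A still depends on a computer check. By Proposition~\ref{prop:order}, the main missing step for a proof by hand is a direct construction of an admissible order from twisted five-element sets. Also, we have counted the isomorphism classes only up to a constant factor. An exact formula would require an enumeration of the symmetric systems.

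\end{document}
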